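# Half-disc phase separation of a binary superfluid in a rotating bucket at every rotation frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gross–Pitaevskii ground states of an immiscible binary condensate with equal intra-species couplings and equal populations in a rotating circular bucket. We prove that, as the coupling grows, the two species fill two opposite halves of the bucket, uniformly over all rotation frequencies $0\le\Omega<\infty$. The result covers the vortex lattice, the lattice with a central hole, and the giant-vortex regime. When the centrifugal and interaction energies are comparable, we also find the energy of the domain wall, although the vortex energy is larger. In that regime the vortex density is Feynman's, the number of bulk vortices saturates once a hole opens, and Fetter's quadratic energy law acquires a correction of relative order one.

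## 1. Introduction

A superfluid in a rotating bucket imitates rigid rotation by forming quantized vortices. Their density is proportional to the frequency $\Omega$ [1], and the rotational energy is close to that of a rigid body [2]. For a single condensate with large coupling $g=\varepsilon^{-2}$, three critical speeds are known [3,4]. Vortices appear at $\Omega\sim|\log\varepsilon|$, a central hole opens at $\Omega\sim\varepsilon^{-1}$, and a giant vortex forms at $\Omega\sim\varepsilon^{-2}/|\log\varepsilon|$. Ref. [5] is a recent numerical study of these phases.

An immiscible mixture must also decide where to put its domain wall. Simulations in harmonic traps show droplets, shells and vortex sheets [6,7]. For a circular bucket and equal couplings, Adhikari [8] found numerically two semicircular domains, each with its own vortices, and reported that this shape persists at all frequencies. He also compared the vortex number and the energy with the estimates of Feynman and Fetter.

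Without rotation, the wall solves a weighted isoperimetric problem [9–11]. The closest rigorous work with rotation is by Aftalion and Sandier [12]. They treat weak segregation, without the centrifugal term or a hard wall, and note that their proof adapts to a fixed segregation strength. They locate the interface when its energy dominates that of the vortices, which for fixed segregation means $\Omega\ll1/(\varepsilon|\log\varepsilon|)$. They leave faster rotation open. The simulations of Ref. [8] lie outside that range: they have $\varepsilon=0.01$ and up to 60 vortices, so $\Omega$ is of order $1/\varepsilon$.

In this Letter we prove the semicircular structure with no restriction on $\Omega$, keeping both the centrifugal term and the hard wall. The vortex energy is never computed. A gluing construction shows that it cancels from the comparison of shapes. A sharp weighted isoperimetric inequality then selects a diameter. At the highest speeds the cloud is a thin ring, and a cut-and-paste argument shows that it has only two walls.

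We borrow the splitting of Lassoued and Mironescu [13], the geodesic phase function of the Modica–Mortola theory [14], and the comparison with small cells familiar from Ginzburg–Landau theory [15]. Facts on functions of bounded variation (BV) are taken from Ref. [16].

## 2. Mean-field model for a rotating binary condensate

Let $D$ be the unit disc, $r=|x|$ and $\nabla_A=\nabla-i\Omega x^\perp$. A ground state $\Psi=(\Psi_1,\Psi_2)\in H_0^1(D;\mathbb C^2)$ minimizes
$$
\mathcal E[\Psi]=\int_D|\nabla_A\Psi|^2-\Omega^2r^2|\Psi|^2+g\big(|\Psi|^4+2(K-1)|\Psi_1|^2|\Psi_2|^2\big)
\tag{1}
$$
subject to $\int|\Psi_1|^2=\int|\Psi_2|^2=\frac12$. In units of the bucket radius, this is twice the energy of Ref. [8], with $g=2g_1=2g_2$ and $K=g_{12}/g_1$. We fix $K>1$, which is the immiscibility condition. Constants $C,c>0$ may depend on $K$, but not on $g$ or $\Omega$. Put
$$
\varepsilon=g^{-1/2},\quad \omega=\varepsilon\Omega,\quad L=|\log\varepsilon|,\quad w=\min\{1,\max(\omega^{-1},\Omega^{-2/3})\},\quad \xi=\varepsilon\sqrt w .
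$$
Here $w$ is the width of the cloud and $\xi$ is its healing length. We write $X\lessapprox Y$ for $X\le CL^CY$.

Let $f$ be the positive radial minimizer of
$$
\mathcal E_0[f]=\int|\nabla f|^2-\Omega^2r^2f^2+gf^4,\qquad f\in H_0^1(D),\quad\int f^2=1 .
$$
It solves $-\Delta f+2gf^3=(\mu+\Omega^2r^2)f$. For $\Psi=fv$ of total mass one, integration by parts gives [13]
$$
\mathcal E[\Psi]=\mathcal E_0[f]+G[v],\qquad G[v]=\int_De(v),
$$
$$
e(v)=f^2|\nabla_Av|^2+gf^4W(v),\qquad W(v)=(1-|v|^2)^2+2(K-1)|v_1|^2|v_2|^2 .
\tag{2}
$$
No boundary condition is imposed on $v$. For a ground state, $v$ is smooth on $\overline D$, because $f'(1)<0$. We write $G(v;S)=\int_Se(v)$, and $G_{\min}$ for the constrained minimum. The energy is invariant under rotations and under exchange of the species.

The Thomas–Fermi density $\rho=(\mu_{\rm TF}+\Omega^2r^2)_+/2g$ minimizes $\mathcal E_{\rm TF}[\rho]=\int g\rho^2-\Omega^2r^2\rho$ at unit mass.

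**Lemma 1.** The profile $f$ is unimodal in $r$, and $f^2\le C/w$. Moreover:

(a) If $\omega\le L^3$, then
$$
0\le\mathcal E_0[f]-\mathcal E_{\rm TF}[\rho]\lessapprox\varepsilon^{-1},\qquad \|f^2-\rho\|_2^2\lessapprox\varepsilon .
$$
Also $f^2-\rho\lessapprox\varepsilon^{1/4}$ in $D$, and $|f^2-\rho|\lessapprox\varepsilon^{1/4}$ for $\varepsilon^{1/4}\le r\le1-\varepsilon^{1/4}$.

(b) If $\omega>L^3$, put $k=\Omega\sqrt w\ge\max(w^{-1},\xi^{-1})$. Then $\mathcal E_0[f]+\Omega^2\le Ck^2$, and for some constant $C_0$,
$$
f(r')\le Ce^{-k(r-r')/2}f(r)\qquad(r'\le r\le r_*:=1-C_0w).
\tag{3}
$$

*Proof.* We have $2gf^2\le\mu+\Omega^2r^2$ at a local maximum, and the reverse inequality at an interior local minimum. So a local maximum cannot be followed by a lower local minimum, which is unimodality (compare [4]).

A trial function of width $w$ at the wall gives
$$
\mu+\Omega^2\le2(\mathcal E_0[f]+\Omega^2)\le C(\Omega^2w+g/w).
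$$
For $\omega\le\varepsilon^{-2}$ the right side is at most $Cg/w$, and the inequality at the maximum gives $f^2\le C/w$. For $\omega>\varepsilon^{-2}$ the maximum lies in $r\ge1/2$. There $f^2\le C\|f\|_2\|\nabla f\|_2\le C/w$.

(a) The normalized trial function $\sqrt{\rho+\varepsilon}\,\min\{1,(1-r)/\varepsilon\}$ gives the energy bound. The $L^2$ bound follows from $\mathcal E_{\rm TF}[f^2]-\mathcal E_{\rm TF}[\rho]\ge g\|f^2-\rho\|_2^2$. Hence every radial interval of length $\varepsilon^{1/4}$ contains a point where $|f^2-\rho|\lessapprox\varepsilon^{1/4}$.

Since $\mu=\mathcal E_0[f]+g\int f^4$ and $\mu_{\rm TF}=\mathcal E_{\rm TF}[\rho]+g\int\rho^2$, we also have $f^2-\rho\lessapprox\varepsilon^{1/2}$ at the maximum of $f$. The pointwise bounds follow from unimodality and $0\le\rho'\lessapprox1$.

(b) For large $C_0$ we have $\Delta f\ge k^2f$ on $r\le r_*$. Comparison with the Bessel function $I_0(kr)$ gives (3). ∎

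## 3. Analytical results

**Theorem 1.** Fix $K>1$ and $\tau>0$. There is $g_0=g_0(K,\tau)$ with the following property. For all $g\ge g_0$, **all** $\Omega\ge0$ and every ground state $\Psi$, there is a half disc $H$ such that
$$
\big\||\Psi_1|^2-f^2\mathbf 1_H\big\|_{L^1}+\big\||\Psi_2|^2-f^2\mathbf 1_{D\setminus H}\big\|_{L^1}<\tau .
$$

It suffices to prove convergence along a subsequence of any sequence with $g\to\infty$ and arbitrary $\Omega$. We may therefore assume either $\omega\le L^3$ (Section 3.3) or $\omega>L^3$ (Section 3.4).

### 3.1. Tools

The potential $W$ depends only on $(|v_1|,|v_2|)$. It has nondegenerate zeros at $(1,0)$ and $(0,1)$ and grows like $|v|^4$. Let $d_1,d_2$ be the distances to these zeros in the metric $2\sqrt W\,|\cdot|$ on the closed quadrant. The distance between the zeros is the surface tension
$$
\sigma=\inf\Big\{\int_{\mathbb R}|\gamma'|^2+W(\gamma):\ \gamma(-\infty)=(0,1),\ \gamma(+\infty)=(1,0)\Big\}>0 .
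$$
The phase function $p=p(v)=(d_2-d_1)/\sigma\in[-1,1]$ changes sign under exchange of the species. The diamagnetic inequality gives
$$
\tfrac12\sigma\sqrt g\,f^3|\nabla p|\le e(v).
\tag{4}
$$
Near the $j$-th zero, $d_j\le CW$. Away from both zeros, $W\ge c(1+|v|^4)$. Hence
$$
1-|p|\le CW,\qquad \Big||v_{1,2}|^2-\tfrac{1\pm p}2\Big|\le C\sqrt W,\qquad (1-|v_1|)^2+|v_2|^2\le C(W+1-p).
\tag{5}
$$

**Lemma 2 (restoring the masses).** If $|\int f^2|z_j|^2-\frac12|\le q\le\frac14$ for $j=1,2$, then
$$
\sqrt{G_{\min}}\le(1+Cq)\sqrt{G[z]}+Cq/\xi .
$$

*Proof.* Normalize each component. This multiplies the kinetic and inter-species terms by $1+O(q)$. It changes $1-|z|^2$ by at most $Cq(1+|1-|z|^2|)$. Now use the triangle inequality in $L^2$ and $g\int f^4\le C\xi^{-2}$. ∎

Brackets $\langle\cdot\rangle$ denote an average over random trial functions.

**Lemma 3 (a background lattice).** For $\Omega\le\varepsilon^{-2}$ there is a random scalar field $u$ with $|u|\le1$ such that, at every point,
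$$
\big\langle|\nabla_Au|^2+\xi^{-2}(1-|u|^2)\big\rangle\le C(1+\Omega)L .
$$

*Proof.* For $\Omega=0$ take $u=1$. Otherwise let $\Theta(x)=\Theta_1(\sqrt\Omega\,x)$ be the lowest-Landau-level theta function of the square lattice. Its zeros are simple, and $|\Theta|$ and $|\nabla_A\Theta|$ are periodic. Take a uniformly random magnetic translate of $\Theta/\max(|\Theta|,\xi\sqrt\Omega)$. The two averages are at most $C\Omega\log(2+1/\xi\sqrt\Omega)$ and $C\Omega$. ∎

We always multiply $u$ by an independent, uniformly distributed constant phase.

**Lemma 4 (gluing).** Let $v$ be given, let $U=(u,0)$ with $|u|\le1$, let $t(x)\in[0,1]$ be Lipschitz, and let $0<\eta<1$. There is $z$, equal to $v$ where $t=0$ and to $U$ where $t=1$, with $|z|\le|v|+|u|$ and
$$
\langle e(z)\rangle\le C\Big[\eta^{-2}\big(e(v)+\langle e(U)\rangle\big)+f^2(1+|v|^2)|\nabla t|^2+gf^4\big(\eta+1-p(v)\big)\Big].
\tag{6}
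$$
The same holds with the species exchanged.

*Proof.* Choose $\varphi:\mathbb C\to[-\pi,\pi]$ with Lipschitz constant $C/\eta$, such that $\varphi(\zeta)=\arg\zeta$ when $|\zeta|\ge\frac14$ and $|\arg\zeta|\le\pi-\eta$. Let $\phi$ be $\varphi(\bar v_1u)$ times a cutoff in $|v|$ that equals $1$ for $|v|\le2$ and $0$ for $|v|\ge3$. Set
$$
z=(1-t)e^{it\phi}v+te^{-i(1-t)\phi}U .
$$
Since $\bar v_1u$ is gauge invariant, $(1+|v|)|\nabla\phi|\le C\eta^{-1}(|\nabla_Av|+|\nabla_Au|)$. This bounds the kinetic energy as in (6).

For the potential, put $Z=W(v)+W(U)+1-p(v)$ and fix a small $c_0>0$. There are three cases.

- If $Z>c_0$, then $W(z)\le C(1+|v|^4)\le CZ$.
- If $Z\le c_0$ and $|\arg(\bar v_1u)|\le\pi-\eta$, the two terms of $z_1$ have the same phase. Then $|z_1|=(1-t)|v_1|+t|u|$ and $|z_2|\le|v_2|$, so $W(z)\le CZ$ by (5).
- The remaining case has probability at most $\eta/\pi$, and there $W(z)\le C$. ∎

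Whenever finitely many nonnegative errors are bounded on average, Markov's inequality provides one realization that obeys all the bounds up to a constant. We use this without further comment.

### 3.2. The shortest bisector

**Lemma 5.** Let $\rho=(a+br^2)_+$ with $b\ge0$. Suppose that $\rho$ is positive for $r_0<r<1$ and zero for $r<r_0$, where $0\le r_0<1$. Let $E$ be a subset of this open annulus with $\int_E\rho=\frac12\int_D\rho$. Then its weighted perimeter in the annulus satisfies
$$
\mathcal P(E):=\int\rho^{3/2}|D\mathbf 1_E|\ \ge\ \ell:=2\int_0^1\rho^{3/2}\,dr .
$$
Equality holds only if $E$ is the part of the annulus in a half disc.

*Proof.* Assume $\mathcal P(E)<\infty$. Put
$$
\nu=\rho^{3/2},\qquad R(r)=\int_0^r\nu,\qquad M(r)=\int_0^r\rho(s)s\,ds .
$$
Since $\nu$ is nondecreasing, $R\le\nu r$. We also have
$$
\frac{\nu(s)s}{M(s)}\ge\frac{R(r)}{M(r)}\qquad(r_0<s\le r).
\tag{7}
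$$
Indeed, if $a\ge0$, then $R'/M'=\sqrt\rho/r$ is nonincreasing, and hence so is $R/M$. If $a<0$, then $R/M\le\sqrt b$, while $M=\rho^2/4b$ gives $\nu s/M=4bs/\sqrt\rho\ge4\sqrt b$.

Let $2\alpha(r)$ be the angular measure of $E$ on the circle of radius $r$. Call this circle *cut* if $0<\alpha<\pi$. A cut circle carries at least two jumps of $\mathbf 1_E$. Slicing along circles and along rays shows that $\alpha$ is locally BV and that
$$
\tfrac12\mathcal P(E)\ge\int\nu\,\big|\big(\mathbf 1_{\rm cut}\,dr,\ r\,D\alpha\big)\big| ,
\tag{8}
$$
where the bars denote the total variation of a vector measure.

If almost every circle is cut, the angular derivative alone contributes at least $\ell$. Equality then forces the radial derivative of $\mathbf 1_E$ to vanish, with two jumps on each circle. Thus $E$ is a sector, and its angle is $\pi$.

Otherwise let $r_1>r_0$ be the essential supremum of the uncut radii. Passing to the complement if necessary, we may assume $\alpha(r_1-)=0$. We show that $\frac12\mathcal P(E)>R(1)=\ell/2$.

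Suppose first that $\alpha\le\pi/2$ almost everywhere on $(r_1,1)$. The mass constraint gives
$$
\frac\pi2M(r_1)\le\int_{r_0}^{r_1}\alpha\,dM\le\int_{(r_0,r_1)}M\,|D\alpha| .
$$
By (7), the interval $(r_0,r_1)$ contributes at least $\frac\pi2R(r_1)$ to (8). The interval $(r_1,1)$ contributes at least $R(1)-R(r_1)$. The sum exceeds $R(1)$.

Suppose instead that $\alpha(r_2)>\pi/2$ at a continuity point $r_2\in(r_1,1)$. The function $R\,e^{i\min(\alpha,\pi/2)}$ passes from $R(r_1)$ to $iR(r_2)$. By the chain rule and $R\le\nu r$, its variation is at most the contribution of $[r_1,r_2]$ to (8). Therefore
$$
\tfrac12\mathcal P(E)\ge\sqrt{R(r_1)^2+R(r_2)^2}+R(1)-R(r_2)>R(1).\qquad∎
$$

### 3.3. Disc and annulus: $\omega\le L^3$

Here $f^2$, $|\nabla\rho|$, $\ell$ and $\varepsilon/\xi$ are all $\lessapprox1$, and $\ell\ge c$. Set
$$
h=\varepsilon^{1/20},\qquad\delta=h^{1/10},\qquad s=\varepsilon h^{-2},\qquad\eta=h^4,
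$$
$$
D'=\{y:\ 2h\le|y|\le1-2h,\ \rho(y)\ge2\delta\}.
$$
Let $Q_y$ be the square of side $h$ centred at $y\in D'$. By Lemma 1, $f^2=(1+o(1))\rho(y)\ge\delta$ on $Q_y$. Define
$$
\lambda(y)=\min_vG(v;Q_y),\qquad \mathcal V=h^{-2}\int_{D'}\lambda(y)\,dy ,
$$
where the minimum has no constraint or boundary condition. Lemma 3 gives $\lambda\lessapprox h^2/\varepsilon$. The quantity $\mathcal V$ is the vortex energy, and its value will not be needed.

**Step 1: preparing a cell.** Let $v^y$ be a minimizer in $Q_y$. Truncation shows that $|v^y|\le1$. Stationarity under multiplication by constants gives
$$
g\int_{Q_y}f^4(1-|v^y|^2)=\int_{Q_y}gf^4W+\tfrac12f^2|\nabla_Av^y|^2\le\lambda(y).
\tag{9}
$$
Divide the frame within distance $h^{3/2}$ of $\partial Q_y$ into concentric square layers of thickness $s$. One layer $S$ has $G(v^y;S)\lessapprox h^{-3/2}$. By (4), it contains a square contour on which the variation of $p$ is $\lessapprox h^{1/2}\delta^{-3/2}\to0$. After exchanging the species if necessary, $p\ge-\frac12$ on this contour.

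By (5), $1-p\le C(W+(-p-\frac12)_+)$, and the last term vanishes on the contour. Integrating across the layer, we get
$$
g\int_Sf^4(1-p)\lessapprox g\int_S(W+s|\nabla p|)\lessapprox h^{-4}.
$$
Use Lemma 4 to pass from $v^y$ on the inner side of $S$ to $(u,0)$ on its outer side. The mean energy in $S$ is
$$
\lessapprox\eta^{-2}h^{-3/2}+h/s+g\eta hs+h^{-4}\lessapprox h^3/\varepsilon .
\tag{10}
$$

**Step 2: upper bound.** Select the cells whose centres lie in $(y_0+h\mathbb Z^2)\cap D'\cap\{y_1>h\}$. Since $\lambda$ is even, averaging over $y_0$ gives a shift for which $2\sum\lambda(y)\le\mathcal V$.

We now build a trial state $z$. In each selected cell, use Step 1 on the layer $S$ and the region it encloses. In the opposite cell $-Q_y$, do the same with $v^y(-x)$ and the species exchanged.

Fix $\beta>0$. Choose a Lipschitz path $\gamma$ from $(0,1)$ to $(1,0)$, constant outside a bounded interval, with energy at most $\sigma+\beta$. On the rest of $D$ put
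$$
z=u\,\gamma\big(x_1\sqrt{\rho(|x_2|)+\delta}\,/\varepsilon\big).
$$
The factor $\gamma$ varies only in a strip $|x_1|\le C_\beta\varepsilon\delta^{-1/2}$, which misses the cells. In this strip $f^2\le\rho(|x_2|)+\delta$, and
$$
|\nabla_Az|^2\le(1+\beta)|\nabla\gamma|^2+C_\beta|\nabla_Au|^2,\qquad W(z)\le W(\gamma)+C_\beta(1-|u|^2).
$$
The contributions to $G[z]$ are as follows.

- The regions enclosed by the layers contribute at most $\mathcal V$.
- The layers contribute $\lessapprox h/\varepsilon$, by (10).
- The strip contributes at most $(1+\beta)(\sigma+\beta)\ell/\varepsilon+o(1/\varepsilon)$.
- The remaining set has $f^2$-mass $\lessapprox\delta$, so it contributes $\lessapprox\delta/\varepsilon$.

The enclosed regions of opposite cells together contain equal masses of the two species. By (9), their total mass deficit is $\lessapprox\varepsilon/\delta$. The layers have total area $O(s/h)$. Outside the layers and the regions they enclose, the mass errors come from the strip and from $1-|u|^2$, and are $\lessapprox\varepsilon\delta^{-1/2}$.

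Thus Lemma 2 applies with $q\lessapprox s/h=\varepsilon^{17/20}$, at a cost $\lessapprox\varepsilon^{-13/20}$. Since $\beta$ is arbitrary,
$$
G_{\min}\le\mathcal V+(\sigma+o(1))\,\ell/\varepsilon\lessapprox1/\varepsilon .
\tag{11}
$$

**Step 3: lower bound.** Let $fv$ be a ground state and $G_y=G(v;Q_y)$. Then $G_y\ge\lambda(y)$ and $h^{-2}\int_{D'}G_y\le G_{\min}$. On the set $B=\{y\in D':G_y>h^{3/2}/\varepsilon\}$ we have $\lambda(y)=o(G_y)$ uniformly. Hence
$$
(1-o(1))\,h^{-2}\int_BG_y\,dy\le G_{\min}-\mathcal V .
\tag{12}
$$
Let $P=p*\zeta$, where $\zeta$ is a smooth probability density supported in $Q_0$, with $\zeta\le(1+\beta)h^{-2}$ and $|\nabla\zeta|\le C_\beta h^{-3}$. For $y\in B$, inequality (4) gives
$$
\tfrac12\sigma\rho^{3/2}|\nabla P|(y)\le(1+\beta+o(1))\,\varepsilon h^{-2}G_y .
$$
For $y\notin B$, suppose for definiteness that $p\ge0$ on at least half of $Q_y$. We have $1-p\le C(W+(-p)_+^2)$. The planar Sobolev–Poincaré inequality and (4) therefore give
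$$
\int_{Q_y}(1-p)\le C\int_{Q_y}W+C\Big(\int_{Q_y}|\nabla p|\Big)^2\le Ch^{6/5}\varepsilon G_y .
$$
Thus $|\nabla P(y)|\le C_\beta h^{-9/5}\varepsilon G_y$, and $\int_{D'\setminus B}\rho^{3/2}|\nabla P|\lessapprox h^{1/5}$. Combining these bounds with (12) and (11),
$$
\frac\sigma2\int_{D'}\rho^{3/2}|\nabla P|\le(1+\beta+o(1))\,\varepsilon(G_{\min}-\mathcal V)+o(1)\le(1+\beta+o(1))\,\sigma\ell .
\tag{13}
$$
Moreover, $\int_{D'}|P-p|\lessapprox h\delta^{-3/2}$ by (4), and $\int f^2\sqrt W\le C\varepsilon\sqrt{G_{\min}}\to0$. By (5) and Lemma 1,
$$
\Big\||\Psi_{1,2}|^2-\tfrac12\rho(1\pm P)\mathbf 1_{D'}\Big\|_1\to0,\qquad\int_{D'}\rho(1-|P|)\to0 .
\tag{14}
$$
In particular, $\int_{D'}\rho P\to0$.

**Step 4: the limit.** Suppose first that $\omega$ has a finite limit, so that $\rho$ converges uniformly. By (13), (14) and BV compactness, a subsequence of $P$ converges locally in $L^1$ to $2\cdot\mathbf 1_E-1$. The set $E$ bisects the limiting mass and does not depend on $\beta$. Lower semicontinuity and $\beta\to0$ give $\mathcal P(E)\le\ell$. Lemma 5 identifies $E$ as a half disc or half annulus.

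Suppose next that $\omega\to\infty$. Use the mass coordinate $m\in(0,1)$, defined by $dm=2\pi\rho r\,dr$. Then $\rho=\omega\sqrt{m/\pi}$ and $r\to1$ uniformly, and (13) becomes
$$
\iint_{D'}m^{1/4}\sqrt{r^{-2}P_\theta^2+4\pi\omega^2mr^2P_m^2}\;dm\,d\theta\le4(1+\beta+o(1))\int_0^1m^{1/4}dm .
$$
A subsequence converges to a function of $\theta$ alone. This limit takes the values $\pm1$, has mean zero, and has total variation at most $4$. It therefore has exactly two jumps, and they are antipodal.

In both cases (14) gives the conclusion of Theorem 1.

### 3.4. Thin ring: $\omega>L^3$

Put
$$
\Lambda=\xi^{-1}+\begin{cases}\Omega L,&\Omega\le\varepsilon^{-2},\\ \Omega^2w^2,&\Omega>\varepsilon^{-2},\end{cases}\qquad b=\max(w,\xi).
$$
The quantity $\xi b\,(\Lambda-\xi^{-1})$ is

- $L\omega^{-1/2}$ for $\Omega\le\varepsilon^{-2}$;
- at most $\varepsilon^{1/2}$ for $\varepsilon^{-2}<\Omega\le\varepsilon^{-3}$;
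- $\varepsilon^2$ for $\Omega>\varepsilon^{-3}$.

Since $b\to0$, it follows that $\xi b\Lambda\to0$. Hence $T=\sqrt{\Lambda/\xi b}$ satisfies
$$
\Lambda/T\to0,\qquad \xi wT\to0,\qquad\xi^2T\to0 .
\tag{15}
$$

**Step 1: a priori bounds.** Let $\chi(r)$ be a smooth cutoff that vanishes for $r\le\frac14$ and equals $1$ for $r\ge\frac12$. By (3), $f$ is smaller than every power of $1/\Omega$ on $r\le\frac12$. We call such errors negligible.

For $\Omega\le\varepsilon^{-2}$, multiply the field $u$ of Lemma 3 by $\chi$. For $\Omega>\varepsilon^{-2}$, take instead $u=\chi e^{i\lfloor\Omega\rfloor\theta}$, again with a random phase, and note that $\int f^2(1-r)^2\le Cw^2$ by (3). In either case, on every sector $\Sigma$ of angle $\alpha$,
$$
\Big\langle G((u,0);\Sigma)+\xi^{-2}\int_\Sigma f^2(1-|u|^2)\Big\rangle\le C\Lambda\alpha .
\tag{16}
$$
Take the trial state $u\,(\cos\phi(\theta),\sin\phi(\theta))$, where $\phi$ switches between $0$ and $\pi/2$ on two antipodal arcs of length $\xi$. Lemma 2, with $q\le C\xi^2\Lambda$, gives $G_{\min}\le C\Lambda$.

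Consequently $\mathcal E[\Psi]+\Omega^2\le Ck^2$ for a ground state $\Psi=fv$. This implies
$$
\int(1-r)(f^2+|\Psi|^2)\le Cw .
\tag{17}
$$
It also implies that the two chemical potentials obey $\mu_j+\Omega^2\le Ck^2$. By Kato's inequality, $2g|\Psi_j|^2\le Ck^2$ everywhere, and $\Delta|\Psi_j|\ge k^2|\Psi_j|$ for $r\le1-Cw$. So $\Psi$ too is negligible on $r\le\frac12$.

We replace $v$ by $\chi v$, which changes the energy and the masses negligibly. Sectors can now be moved without creating a singularity at the origin.

**Step 2: estimates on rays.** Define the continuous functions
$$
\mathsf e(\theta)=\int_0^1e(v)\,r\,dr,\qquad n(\theta)=\int_0^1f^2|v|^2r\,dr,\qquad\bar p(\theta)=2\pi\int_0^1f^2p\,r\,dr .
$$
We claim that
$$
\Big|n-\frac1{2\pi}\Big|\le C\big(\xi\sqrt{\mathsf e}+\xi^2\mathsf e\big).
\tag{18}
$$
Put $\varphi=|1-|v|^2|$. The Cauchy–Schwarz inequality bounds the integral of $f^2\varphi r$ over $r\ge r_*-w$ by $C\xi\sqrt{\mathsf e}$. For $r\le r_*$, estimate (3) gives $\int_0^rf^2r'\,dr'\le Crf^2(r)/k$. Integration by parts then gives, for $r_1\le r_*$,
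$$
\int_0^{r_1}f^2\varphi\,r\,dr\le\frac Ck\Big(r_1f^2(r_1)\varphi(r_1)+\sqrt{n\,\mathsf e}\Big).
$$
Average over $r_1\in[r_*-w,r_*]$ and use $1/k\le\min(w,\xi)$. We obtain $\int_0^1f^2\varphi\,r\,dr\le C\xi\sqrt{\mathsf e}\,(1+\sqrt n)$, which implies (18).

For a small fixed $\delta>0$, let $I_\delta=\{r:f^2\ge\delta/w\}$. By Lemma 1, this is an interval contained in $[\frac12,1]$. By (17), its complement has $f^2$-mass at most $C\sqrt\delta$. On a ray with $\mathsf e\le T$, inequalities (4), (5) and (15) give
$$
\operatorname*{osc}_{I_\delta}p\le C\delta^{-3/2}\xi wT\to0,\qquad\int_{I_\delta}f^2(1-|p|)\,r\,dr\le C\xi^2T/\delta\to0 .
$$
Since $\delta$ is arbitrary, $|\bar p|\to1$ uniformly on such rays. Integrating (4) in the angular direction also gives
$$
|\bar p(\theta)-\bar p(\theta')|\le C\sqrt\delta+C\delta^{-1/2}\xi\int_\theta^{\theta'}\mathsf e .
\tag{19}
$$

**Step 3: walls.** Call an angle *bad* if it lies in an open arc $J$ with $\int_J\mathsf e>T|J|$, and *good* otherwise. Any compact set of bad angles can be covered by such arcs with overlap at most two. So the bad set has measure at most $2G[v]/T\to0$, and each of its components $J$ satisfies
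$$
\tfrac12T|J|\le\int_J\mathsf e\le T|J| .
\tag{20}
$$
The upper bound holds because the endpoints of $J$ are good.

A good ray has $\mathsf e\le T$. We say that it has type 1 or type 2 according as $\bar p$ is close to $1$ or to $-1$. The two types form disjoint closed sets.

A *wall* is a component of the bad set whose endpoints have different types. By (19), every wall carries energy at least $c/\xi$. The number of walls is therefore finite, and it is even. By (20) and (15), every wall is much longer than $\xi$.

**Step 4: there are at most two walls.** Suppose that there are at least four. Take consecutive walls $X,Y$, and let the arc $A_0$ between them have, say, type-1 endpoints. The other arc between $Y$ and $X$ has type-2 endpoints and contains a good ray of type 1. Cut it at that ray into $A_1$, running from type 2 to type 1, and $A_2$, running from type 1 to type 2.

Discard $X$ and $Y$. Rotate the other three sectors into the cyclic order
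$$
A_0,\quad[1],\quad A_2,\quad[2],\quad A_1,\quad[1].
$$
Here $[j]$ is a new sector filled with $u$ in species $j$. Every junction now joins equal types. The three new sectors share the freed angle $\alpha=|X|+|Y|$. The discarded energy $\Gamma$ satisfies
$$
\Gamma\ge c/\xi,\qquad T\alpha/2\le\Gamma\le T\alpha,\qquad\alpha\to0 .
$$

Fix a large $N$, and put $s=N\xi$ and $\eta=N^{-2}$. Continue each old sector by the original $v$ for an angle $s$ beyond each of its ends. In these six layers, glue to the new sectors by Lemma 4, with $t$ linear in $\theta$.

Each layer starts at a good ray, so $v$ has energy at most $Ts$ in it. By (18), its mass there is $O(s)$. By (19), $\bar p$ stays within $o(1)$ of the appropriate value $\pm1$ throughout the layer. Thus (6) and (16) bound the mean energy of a layer by
$$
C\big[N^4Ts+1/s+s\xi^{-2}(\eta+o(1))\big]\le\frac{C/N+o(1)}{\xi}.
$$
The rest of the new sectors costs at most $C\Lambda\alpha=o(\Gamma)$. The resulting state $z$ therefore satisfies
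$$
G[z]\le G_{\min}-(1-C/N-o(1))\,\Gamma .
$$

It remains to restore the masses. By (18), the total discarded mass is $\alpha/2\pi+O(\xi\sqrt T\alpha)$. Divide the angle $\alpha$ between the two types in proportion to the discarded masses of the two species. Adjust this division by $O(s)$, so that each new sector has angle at least $2s$. By (16), Lemma 2 then applies with $q\le C(\xi\sqrt T\alpha+N\xi)$. Its cost is at most
$$
C\big(q\sqrt\Lambda/\xi+q^2/\xi^2\big)\le C\big(\sqrt{\Lambda T}\,\alpha+N\sqrt\Lambda+T\alpha^2+N^2\big)=o(\Gamma).
$$
For large $N$ we obtain $G_{\min}<G_{\min}$, a contradiction.

**Step 5: conclusion.** There is now a sector $H$, possibly empty or all of $D$, that contains the good rays of type 1 and none of type 2. The bad rays have vanishing measure, so
$$
\int f^2\,|p-(2\cdot\mathbf 1_H-1)|\to0 .
$$
On $\{1-r\le Nw\}$ we have $\int f^2\sqrt W\le C\sqrt{N\xi^2\Lambda}\to0$. By (17), the rest of the disc carries mass at most $C/N$. Using (5) and then letting $N\to\infty$, we find that $|\Psi_1|^2-f^2\mathbf 1_H$ and $|\Psi_2|^2-f^2\mathbf 1_{D\setminus H}$ tend to zero in $L^1$. The mass constraint forces the angle of $H$ to tend to $\pi$. This completes the proof of Theorem 1. ∎

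### 3.5. Wall energy, vortex number and rotational energy

Let $\mathcal E(\Omega)$ be the ground-state energy. Let $\mathcal E_*(\Omega)$ be the minimum of (1) when only the total mass is fixed, so that no wall is needed. The Thomas–Fermi density develops a hole at $\omega_h=2/\sqrt\pi$.

**Theorem 2.** Let $\varepsilon\to0$ with $\omega=\varepsilon\Omega>0$ fixed.

(a) The energy of the wall is
$$
\mathcal E(\Omega)-\mathcal E_*(\Omega)=\frac{2\sigma+o(1)}\varepsilon\int_0^1\rho^{3/2}\,dr .
$$

(b) Rotate the ground states so that $H$ is fixed. In the interior of the part of $\{\rho>0\}$ occupied by species $j$,
$$
\frac1{2\pi\Omega}\operatorname{curl}\operatorname{Im}(\bar v_j\nabla v_j)\to\frac1\pi
$$
in the sense of distributions.

(c) The rotational energy is
$$
\mathcal E(\Omega)-\mathcal E(0)=o(\Omega^2)-\frac{\Omega^2}2\times\begin{cases}1+\dfrac{\pi\omega^2}{24},&\omega\le\omega_h,\\[2mm] 2-\dfrac8{3\sqrt\pi\,\omega}+\dfrac2{\pi\omega^2},&\omega\ge\omega_h.\end{cases}
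$$

*Proof.* (a) Inequalities (11) and (13), with lower semicontinuity and Lemma 5, give $G_{\min}=\mathcal V+(\sigma+o(1))\ell/\varepsilon$. Every $v$ satisfies $G[v]\ge\mathcal V$. Now repeat Step 2 of Section 3.3 with $\gamma\equiv(1,0)$ and no exchange in the opposite cells, and normalize the total mass as in Lemma 2. This gives $\mathcal E_*-\mathcal E_0[f]=\mathcal V+o(1/\varepsilon)$.

(b) We have
$$
\operatorname{Im}(\bar v_j\nabla v_j)=\Omega x^\perp|v_j|^2+\operatorname{Im}(\bar v_j\nabla_Av_j).
$$
On compact subsets of the region considered, $|v_j|^2\to1$ in $L^1$. The last term is $O(\sqrt{G_{\min}})=o(\Omega)$ in $L^1$ there. Taking the curl proves the claim.

(c) Lemma 1 and (11) give $\mathcal E(\Omega)=\mathcal E_{\rm TF}[\rho]+o(g)$, and likewise $\mathcal E(0)=g/\pi+o(g)$. It remains to insert
$$
\rho=\frac1\pi+\frac{\omega^2}2\Big(r^2-\frac12\Big)\quad(\omega\le\omega_h),\qquad \rho=\Big(\frac\omega{\sqrt\pi}-\frac{\omega^2}2(1-r^2)\Big)_+\quad(\omega\ge\omega_h).\qquad∎
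$$

Parts (b) and (c) extend to the mixture the single-component laws of Correggi and Yngvason [3]. Part (b) is Feynman's density $\Omega/\pi$. The occupied area is $\pi\min(1,\omega_h/\omega)$, so the bulk of each species carries $\frac12\min(\Omega,\,2\sqrt{g/\pi})$ circulation quanta to leading order. The linear growth of the vortex number therefore stops when the hole opens. In (c), Fetter's rigid-body value $-\Omega^2/2$ is recovered only as $\omega\to0$.

## 4. Summary and Discussion

For any fixed $K>1$, we have proved that a sufficiently strongly coupled symmetric mixture in a circular bucket separates into two opposite halves at every rotation frequency. The required coupling does not depend on the frequency. In particular, neither the central hole nor the giant-vortex regime restores the rotational symmetry of the component densities, and vortex sheets do not occupy a finite fraction of the cloud. This proves the semicircular structure reported in Ref. [8] in the strong-coupling limit, and removes the bound on $\Omega$ under which the domains were identified in Ref. [12]. When $\Omega$ is of order $1/\varepsilon$, the wall lies on a diameter and has, to leading order, the tension of a vortex-free wall at the local centrifugal density.

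The threshold $g_0$ comes from a compactness argument and is not explicit, so the theorems do not certify a particular simulation at finite coupling. They also do not determine the geometry of the vortex lattice. Unequal couplings, the square bucket, and the joint limit $K\to1$, in which vortex sheets are expected [6,12], are not treated here.
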